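\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Claim,sibling=theorem]{claim}
\declaretheorem[name=Problem,sibling=theorem,style=definition]{problem}

\newcommand{\PSPACE}{\textsf{PSPACE}}

\begin{document}

\title{A short proof that Avoider-Enforcer games are \PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an Avoider-Enforcer game, two players take turns claiming the vertices of a hypergraph, and Avoider loses if she ends up owning a whole hyperedge. In 2022, Miltzow and Stojakovi\'c showed that finding the winner is \textsf{NP}-hard, and Gledel and Oijid showed that it is \PSPACE-complete, already for hyperedges of size at most $6$. We give a short, self-contained proof of the latter theorem by a direct reduction from quantified Boolean formulas. Enforcer wins on false formulas by always taking the smallest available vertex, and Avoider wins on true formulas with a single pairing rule. As an application, the same two strategies yield \PSPACE-completeness on $4$-uniform hypergraphs.
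\end{abstract}

\section{Introduction}

\subsection{Related works}

The theory of positional games goes back to Hales and Jewett in 1963~\cite{HJ} and to Erd\H os and Selfridge in 1973~\cite{ES}. Two players share out the vertices of a hypergraph, one vertex per move, and a player \emph{fills} a set by claiming all its vertices. In the Maker-Breaker convention, one player tries to fill a hyperedge. In its mis\`ere counterpart, the Avoider-Enforcer convention, formulated by Lu in 1991~\cite{Lu}, she tries not to. The book of Hefetz \emph{et al.}~\cite{HKSS} covers both.

The complexity of these games is usually studied in terms of the \emph{rank}, the largest size of a hyperedge. For Maker-Breaker games, Schaefer obtained \PSPACE-completeness for rank $11$ in 1978~\cite{Schaefer}. The rank was lowered to $6$ by Rahman and Watson in 2021~\cite{RW}, then in 2025 to $5$ by Koepke~\cite{Koepke} and to $4$ by Galliot~\cite{Galliot}. Rank $3$ is solvable in polynomial time~\cite{GGS}.

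For Avoider-Enforcer games, Miltzow and Stojakovi\'c proved \textsf{NP}-hardness in 2022~\cite{MS}. Shortly afterwards, Gledel and Oijid~\cite{GO} proved \PSPACE-completeness for rank $6$, with a considerably more involved argument. We know of no other proof of their theorem, and of no hardness result for a smaller rank. On the positive side, Galliot, Gledel and Parreau~\cite{GGP} gave polynomial algorithms for rank $2$, and for linear hypergraphs of rank $3$ when the last move is Avoider's.

\subsection{Presentation of the results}

Throughout the paper, Avoider moves first, and each move consists in claiming one vertex that nobody owns yet. Once no such vertex remains, Enforcer is the winner if Avoider has filled a hyperedge, and Avoider is the winner if she has not.

\begin{problem}[\textsc{Avoider-Enforcer}]\leavevmode

\noindent Input: A hypergraph $H$.

\noindent Output: Whether Avoider can force a win on $H$.
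\end{problem}

Our main purpose is a new proof of the theorem of Gledel and Oijid~\cite{GO}.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
\textsc{Avoider-Enforcer} is \PSPACE-complete, and remains so on hypergraphs of rank at most $6$.
\end{restatable}

The proof in~\cite{GO} prescribes an order of play, with ten moves per round, and shows that neither player gains by leaving it. It uses a domination lemma and a two-sided pairing lemma, an induction with six cases for the deviations of Avoider, and a pairing adjusted in nine cases for those of Enforcer. The proof below prescribes no order of play, so there are no deviations to analyse. Enforcer plays greedily, and a count made at the end of the game shows that he has won. Avoider treats every move in a new part of the board by the same rule.

Several ingredients come from earlier work. The box of four vertices with its four triples, the hyperedges encoding the clauses, the spare first vertex, and the use of the fact that Avoider must claim half of the board are due to Miltzow and Stojakovi\'c~\cite{MS}. Two ideas are due to Gledel and Oijid~\cite{GO}: letting hyperedges reach from one gadget into the next, and letting Avoider answer a premature move by fixing the skipped variables and pairing the skipped vertices. What we add is a way of chaining the boxes of~\cite{MS} that expresses both quantifiers, together with its analysis. We use no result of these two papers.

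The argument is flexible enough to lower the rank, which to our knowledge is new.

\begin{restatable}{theorem}{rankfour}\label{thm:four}
\textsc{Avoider-Enforcer} is \PSPACE-complete on $4$-uniform hypergraphs, that is, when all hyperedges have size exactly $4$.
\end{restatable}

Section~\ref{sec:prelim} gives one elementary tool to each player. Section~\ref{sec:main} presents the reduction and derives Theorem~\ref{thm:main} from two lemmas, which are proved in Section~\ref{sec:lemmas}. Section~\ref{sec:app}, which is not needed for Theorem~\ref{thm:main}, proves Theorem~\ref{thm:four}.

\section{Preliminaries}\label{sec:prelim}

Enforcer's tool is greedy play. A \emph{final segment} of a linearly ordered set consists of one element and all the larger ones.

\begin{lemma}\label{lem:greedy}
Consider a finished game on an odd number of linearly ordered vertices, in which Enforcer always claimed the smallest unclaimed vertex. Then Avoider owns at least half of every final segment.
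\end{lemma}

\begin{proof}
Avoider moves last, so each move of Enforcer is immediately followed by a move of Avoider on a larger vertex. If the former is in a final segment, so is the latter.
\end{proof}

Avoider's tool is a \emph{pairing}, a family of disjoint pairs of unclaimed vertices which she enlarges during the game. When Enforcer claims a paired vertex, she claims its partner and discards the pair. Call a set \emph{blocked} if it contains a vertex of Enforcer or both vertices of a pair. A blocked set stays blocked, since a pair is discarded only after Enforcer has played in it. No pair is left at the end, so Avoider never fills a blocked set.

\section{Proof of the main theorem}\label{sec:main}

\maintheorem*

The problem lies in \PSPACE: the depth of the game tree is the number of vertices, so a depth-first search evaluates it in polynomial space. We turn to hardness.

\subsection{Construction of the hypergraph}\label{sec:construction}

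The only result we rely on is the \PSPACE-completeness of the following problem, due to Stockmeyer and Meyer~\cite{SM}.

\begin{problem}[\textsc{3-QBF}]\leavevmode

\noindent Input: A formula $\varphi=Q_1x_1\dots Q_nx_n\,\psi$, where each $Q_i$ is $\exists$ or $\forall$, and $\psi$ is a nonempty conjunction of clauses, each made of three literals of $x_1,\dots,x_n$.

\noindent Output: Whether $\varphi$ is true.
\end{problem}

As usual, we view $\varphi$ as a game. The variables receive values in the order $x_1,\dots,x_n$, the existential ones from Satisfier and the universal ones from Falsifier. If $\varphi$ is true, Satisfier has a strategy that makes $\psi$ true. Otherwise, Falsifier has one that makes $\psi$ false.

The hypergraph $H$ has $4n+1$ vertices: a vertex $z$ that lies in no hyperedge and, for each variable $x_i$, a \emph{box}
\[
B_i=\{x_i,\overline{x_i},u_i,w_i\}.
\]
For a literal $\ell\in\{x_i,\overline{x_i}\}$, put $P(\ell)=\{\ell,w_i\}$. The \emph{bad sets} of $B_i$ are its subsets of size three and, if $x_i$ is universal, also the set $\{u_i,w_i\}$. There are two kinds of hyperedges.
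\begin{itemize}
\item Each clause $\ell_1\vee\ell_2\vee\ell_3$ gives the \emph{clause hyperedge} $P(\ell_1)\cup P(\ell_2)\cup P(\ell_3)$.
\item For $i<n$, the \emph{guards} of $B_i$ are the hyperedges $F\cup P(x_{i+1})$ and $F\cup P(\overline{x_{i+1}})$, where $F$ ranges over the bad sets of $B_i$. The guards of $B_n$ are its bad sets themselves.
\end{itemize}

\subsection{Sketch of the proof}

Think of a literal $\ell$ as false when Avoider fills $P(\ell)$. Against a greedy Enforcer, the guards leave her no option but to fill one such set in each box, and he decides which one in the universal boxes. Conversely, if Enforcer skips some boxes, Avoider can block their guards by pairs joining consecutive boxes, and then she may choose the skipped values herself. This gives the two lemmas below.

\begin{restatable}{lemma}{enforcerwins}\label{lem:enforcer}
If $\varphi$ is false, then Enforcer wins on $H$.
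\end{restatable}

\begin{restatable}{lemma}{avoiderwins}\label{lem:avoider}
If $\varphi$ is true, then Avoider wins on $H$.
\end{restatable}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypergraph $H$ is built in polynomial time. Its guards have size at most $5$ and its clause hyperedges have size at most $6$. By Lemmas~\ref{lem:enforcer} and~\ref{lem:avoider}, Avoider wins on $H$ exactly when $\varphi$ is true.
\end{proof}

\section{Proofs of Lemma~\ref{lem:enforcer} and Lemma~\ref{lem:avoider}}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:enforcer}}

\enforcerwins*

\begin{proof}
Fix a winning strategy for Falsifier. Once all of $B_i$ is claimed, give the variable $x_i$ the value True if Enforcer owns the vertex $x_i$, and False otherwise.

Enforcer builds a linear order with $z<B_1<\dots<B_n$. He orders the four vertices of $B_i$, claimed or not, as soon as $z$ and all earlier boxes are entirely claimed. At that moment $x_1,\dots,x_{i-1}$ have values. The largest vertex of $B_i$ is $w_i$, the smallest is
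\[
m_i=\begin{cases}
u_i & \text{if $x_i$ is existential,}\\
\text{the literal of $x_i$ that Falsifier would now make true} & \text{if $x_i$ is universal,}
\end{cases}
\]
and the other two come in any order. \emph{Enforcer always claims the smallest unclaimed vertex.} This is well defined, because once $z$ is claimed, the first box containing an unclaimed vertex has already been ordered.

Consider the end of the game, and suppose that Avoider has filled no hyperedge.

\begin{claim}\label{cl:boxes}
For each $i$, the set of Avoider's vertices in $B_i$ is $P(f_i)$ for some literal $f_i\neq m_i$.
\end{claim}

\begin{proof}[Proof of the claim]
We go from $i=n$ down to $i=1$, assuming the claim for all later boxes. Avoider has filled no bad set $F$ of $B_i$, since she would then have filled the guard $F\cup P(f_{i+1})$, or the guard $F$ if $i=n$.

She owns exactly half of each later box, so by Lemma~\ref{lem:greedy} she owns at least half of every final segment of $B_i$. The segments $\{w_i\}$ and $B_i\setminus\{m_i\}$ show that she owns $w_i$ and a second vertex $f_i\ne m_i$ of $B_i$. She owns no third one, as triples are bad. Finally $f_i\neq u_i$, because either $u_i=m_i$ or $\{u_i,w_i\}$ is bad. So $f_i$ is a literal.
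\end{proof}

By the claim, the false literals are exactly $f_1,\dots,f_n$. In particular $m_i$ is true for every universal $x_i$, so the valuation follows Falsifier's strategy. Hence some clause has all its literals among the $f_i$. Avoider has filled the hyperedge of that clause, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:avoider}}

\avoiderwins*

\begin{proof}
Fix a winning strategy for Satisfier. During the game, Avoider privately gives values to $x_1,x_2,\dots$ in this order, always using this strategy for the existential variables. Once $x_i$ has a value, we write $t_i$ for its true literal and $f_i$ for its false one.

She starts by claiming $z$. After each of her moves, the following will hold, where $j$ is the number of variables that have a value.
\begin{itemize}
\item[(a)] The boxes after $B_j$ are untouched, and her pairing is a partition of all the other unclaimed vertices.
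\item[(b)] For every $i\le j$, the set $P(t_i)$ and the guards of $B_i$ are blocked.
\end{itemize}
This holds after her first move, with $j=0$. Now let Enforcer claim a vertex $v$. If $v$ is paired, Avoider claims its partner, and (a) and (b) are preserved.

Otherwise $v\in B_k$ for some $k>j$. Avoider gives values to $x_{j+1},\dots,x_k$. She chooses the universal ones arbitrarily, except that if $x_k$ is universal and $v$ is one of its literals, she makes $v$ true. She then lists the vertices of $B_{j+1},\dots,B_k$, each box in the order $f_i,t_i,w_i,u_i$, and groups all but the first and the last into consecutive pairs:
\begin{equation}\label{eq:list}
f_{j+1},\ \{t_{j+1},w_{j+1}\},\ \{u_{j+1},f_{j+2}\},\ \dots,\ \{u_{k-1},f_k\},\ \{t_k,w_k\},\ u_k.
\end{equation}
\emph{She exchanges $v$ and $u_k$ in this list, claims the first vertex of the resulting list, and adds its pairs to her pairing.} (If $v=u_k$, the exchange does nothing.) Since $v$ has moved to the last place, the move is legal and (a) holds with $k$ in place of $j$.

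Each pair of the original list~\eqref{eq:list} either contains $v$ or has joined the pairing, so it is blocked. This covers $P(t_i)$ for $j<i\le k$. It remains to check the guards.
\begin{itemize}
\item Let $j<i<k$ and let $F$ be a bad set of $B_i$. If $u_i\notin F$, then $F=\{t_i,f_i,w_i\}$ contains $\{t_i,w_i\}$. If $u_i\in F$, then each of the two guards built from $F$ contains $\{u_i,f_{i+1}\}$ or $\{t_{i+1},w_{i+1}\}$. All of these are pairs of~\eqref{eq:list}.
\item In $B_k$, the bad sets themselves are blocked. The only triple that misses $v$ is $B_k\setminus\{v\}$, and it contains the last new pair. If $x_k$ is universal, then $v\neq f_k$, so either $v\in\{u_k,w_k\}$, or $v=t_k$ and $\{u_k,w_k\}$ is the last new pair.
\end{itemize}
Thus (b) also holds with $k$ in place of $j$.

The game ends with a move of Avoider, and then $j=n$ by (a). By (b), all guards are blocked. The valuation follows Satisfier's strategy, so every clause contains some $t_i$, and its hyperedge contains the blocked set $P(t_i)$. Hence Avoider has filled no hyperedge.
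\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Applications}\label{sec:app}

We now use the same two strategies to prove Theorem~\ref{thm:four}.

\subsection{From rank 6 to rank 4}

To shorten the clause hyperedges, we add boxes in which Avoider must point at one literal of each clause. To shorten the guards, we separate the boxes by small spacers.

The vertices of the hypergraph $H'$ are $z$ and those of a sequence of disjoint boxes. This sequence consists of $B_1,\dots,B_n$ followed by one \emph{clause box} per clause, with a \emph{spacer} box inserted between any two consecutive ones. Every box has \emph{good sets} and \emph{bad sets}, given in the table below. The names in the last two rows are local to each box, and $a$ ranges over $\{1,2,3\}$.

\begin{center}
\begin{tabular}{|l|l|l|l|}\hline
box & vertices & good sets & bad sets\\ \hline
$B_i$ & $x_i,\overline{x_i},u_i,w_i$ & $P(x_i)$, $P(\overline{x_i})$ & as in Section~\ref{sec:construction}\\
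spacer & $u,w$ & $\{w\}$ & $\{u,w\}$\\
clause & $u,r,p_1,q_1,p_2,q_2,p_3,q_3$ & $R_a=\{p_a,q_a\}$ & $R_a\cup\{u\}$, $R_a\cup\{r\}$\\ \hline
\end{tabular}
\end{center}

The guards of a box are the unions of one of its bad sets with a good set of the next box. The guards of the last box are its bad sets. The hyperedges of $H'$ are the guards and, for the box of each clause $\ell_1\vee\ell_2\vee\ell_3$, the \emph{clause hyperedges}
\[
R_a\cup P(\ell_a),\qquad R_a\cup R_b\quad(a\ne b),\qquad \{r,q_1,q_2,q_3\}.
\]
The number of vertices of $H'$ is odd, and every hyperedge has size $3$ or $4$.

\begin{lemma}\label{lem:enforcer4}
If $\varphi$ is false, then Enforcer wins on $H'$.
\end{lemma}

\begin{proof}
Enforcer plays greedily along the sequence of boxes. He orders each $B_i$ as in Lemma~\ref{lem:enforcer}, and the other boxes as they are written in the table. Suppose that Avoider fills no hyperedge. We show, from the last box to the first, that she owns exactly half of each box and fills one of its good sets. If this holds for the later boxes, then she fills no bad set of the current box, because of the guards, and she owns at least half of each of its final segments, by Lemma~\ref{lem:greedy}.
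\begin{itemize}
\item In $B_i$, these two facts show, as in Claim~\ref{cl:boxes}, that she owns exactly $P(f_i)$ for a literal $f_i\ne m_i$.
\item In a spacer, she owns $w$, and hence not $u$.
\item In a clause box, she fills some $R_a$. Otherwise the final segments of sizes $1,3,5,7$ would show in turn that she owns $q_3,q_2,q_1,r$, which form a hyperedge. She therefore owns neither $u$ nor $r$, and at most one vertex of each $R_b$ with $b\ne a$. This makes at most four vertices, hence exactly four.
\end{itemize}
As before, the valuation follows Falsifier's strategy, so some clause $\ell_1\vee\ell_2\vee\ell_3$ has all its literals among the $f_i$. Avoider fills some $R_a$ in its box, and so fills $R_a\cup P(\ell_a)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:avoider4}
If $\varphi$ is true, then Avoider wins on $H'$.
\end{lemma}

\begin{proof}
Avoider claims $z$, and then maintains an initial sequence of \emph{settled} boxes, empty at first. The other boxes are untouched, and her pairing partitions the unclaimed vertices of the settled ones. The variables of the settled boxes have values consistent with Satisfier's strategy. The sets $P(t_i)$, the guards and the clause hyperedges of the settled boxes are blocked. At the end all boxes are settled, so it suffices to preserve these conditions.

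She answers a paired vertex by its partner. If Enforcer claims a vertex $v$ of an unsettled box, she settles all boxes up to that one. She gives values to their variables as in Lemma~\ref{lem:avoider}, and writes each of these boxes as an \emph{entry} vertex, some pairs, and an \emph{exit} vertex:
\begin{align*}
B_i:&\quad f_i,\ \{t_i,w_i\},\ u_i;\\
\text{spacer}:&\quad w,\ u;\\
\text{clause box}:&\quad p_a,\ \{q_a,r\},\ R_b,\ R_c,\ u.
\end{align*}
Here $\{a,b,c\}=\{1,2,3\}$. She chooses $a$ with $v\in R_a$ if there is such an index, and with $\ell_a$ true otherwise. The latter is possible because the clause boxes come after all the variables, whose values satisfy $\psi$. She concatenates these lists and pairs each exit with the entry that follows it. Then she exchanges $v$ with the last exit, claims the first vertex, and adds the pairs to her pairing. Again, every pair of the list before the exchange is now blocked, and this includes the new sets $P(t_i)$.

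In a newly settled clause box, the hyperedge $R_a\cup P(\ell_a)$ contains $v$ or some $P(t_i)$. Each of the other clause hyperedges contains $R_b$, $R_c$ or $\{q_a,r\}$. So all of them are blocked.

In each of the three lists above, every bad set contains a pair or the exit, and every good set contains a pair or the entry. So the guards of the newly settled boxes before that of $v$ are blocked. In the box of $v$, the bad sets themselves are blocked. For a variable box this was checked in Lemma~\ref{lem:avoider}, and the bad set of a spacer contains $v$. In a clause box, only $R_a\cup\{u\}$ contains none of the listed pairs. By the choice of $a$, either this set contains $v$, or $v=r$ and it contains the new pair $\{q_a,u\}$.
\end{proof}

\subsection{From rank 4 to 4-uniform hypergraphs}

It remains to enlarge the hyperedges of size $3$, which we do with the padding construction of Gledel and Oijid~\cite{GO}.

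\rankfour*

\begin{proof}
Add two vertices $y_1,y_2$ to $H'$, and replace each hyperedge $e$ of size $3$ by $e\cup\{y_1\}$ and $e\cup\{y_2\}$. The result is $4$-uniform and is built in polynomial time.

The winner on $H'$ uses a winning strategy on the old vertices, and answers a move on one of $y_1,y_2$ by claiming the other. Since $H'$ has an odd number of vertices, this specifies all of that player's moves, with one exception. If the winner is Enforcer, and Avoider claims the last old vertex while $y_1$ and $y_2$ are unclaimed, then he claims $y_1$ and she must claim $y_2$. In all cases the moves on the old vertices form a game on $H'$, and Avoider gets exactly one of $y_1,y_2$. So she fills a hyperedge of the new hypergraph if and only if she fills one of $H'$. The winner is therefore unchanged, and Lemmas~\ref{lem:enforcer4} and~\ref{lem:avoider4} conclude the proof.
\end{proof}

\end{document}
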